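# Deterministic pruning and sharp list sizes for folded Reed-Solomon codes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Guruswami's linear-algebraic decoder for folded Reed-Solomon codes of rate $R$ confines all messages within distance $1-R-\varepsilon$ of a received word to an affine subspace of dimension $O(1/\varepsilon)$. Known methods for pruning this subspace either use randomness or take time superpolynomial in $1/\varepsilon$. We give a deterministic method with which the whole decoder runs in $\mathrm{poly}(1/\varepsilon)\cdot\tilde O(n)$ field operations, with no loss in radius. This answers a question of Ashvinkumar, Habib and Srivastava.

We then turn to list recovery from input lists of size $\ell\ge2$. For fixed $R$ and $\ell$ and large enough folding, we show that the worst-case output list has size $\Theta(\ell^{R/\varepsilon})$. The previous upper bound was larger by a factor exponential in $1/\varepsilon$. We also find the list deterministically in time $\ell^{O(1/\varepsilon)}\,\mathrm{poly}(n)$, and we disprove a conjecture of Chen and Zhang on the exact list recovery radius.

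## 1 Introduction

A Reed-Solomon (RS) code encodes a polynomial of degree less than $k$ by its values at $n$ points of a finite field. At rate $R=k/n$, a unique decoder can correct a fraction $(1-R)/2$ of errors. A list decoder, which may return several candidates, can reach $1-\sqrt R$ [17]. No code of rate $R$ has short lists beyond radius $1-R$. Guruswami and Rudra [16] were the first to approach this limit explicitly, using the following codes.

**Definition 1** (Folded Reed-Solomon code). *Let $\gamma$ be a primitive element of $\mathbb F_q$, let $1\le k<n\le q-1$, and let $n=mN$. The code $\mathrm{FRS}^{(m)}_q[n,k]$ maps $f\in\mathbb F_q[X]$ of degree less than $k$ to the $N$ columns*
$$f[i]=\big(f(\gamma^{(i-1)m}),\,f(\gamma^{(i-1)m+1}),\dots,f(\gamma^{im-1})\big)\in\mathbb F_q^m,\qquad 1\le i\le N.$$
*Its rate is $R=k/n$. For $1\le s\le m$ we write $R_s=\frac{mR}{m-s+1}$.*

Using an interpolation step due to Vadhan, Guruswami [14] showed how to find in quadratic time an affine subspace of dimension less than $s$ that contains every message within radius $\frac{s}{s+1}(1-R_s)$. This radius exceeds $1-R-\varepsilon$ for $s\approx1/\varepsilon$ and $m\approx1/\varepsilon^2$. The subspace was then pruned by exhaustive search, in time $n^{\Omega(1/\varepsilon)}$. To shorten the list, [14] passed to a random subspace-evasive subcode. Explicit subcodes of this kind appear in [9, 3].

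The full code turned out to have short lists already. Constant bounds were proved in [23, 27]. Srivastava [26] obtained $O(1/\varepsilon^2)$, and Chen and Zhang [7] obtained the optimal $O(1/\varepsilon)$. The subspace can now be found in near-linear time [12].

The best pruning algorithms are those of Ashvinkumar, Habib and Srivastava [1]. One is randomized and runs in time $\mathrm{poly}(1/\varepsilon)\cdot\tilde O(n)$. The other is deterministic and runs in time $(1/\varepsilon)^{2^{O(1/\varepsilon)}}\cdot\tilde O(n)$. They ask for a deterministic algorithm that is polynomial in both $n$ and $1/\varepsilon$. The recent capacity-achieving decoders for unfolded RS codes over prime fields [5, 22] are deterministic, but the exponent of their running time depends on $\varepsilon$.

**Contributions of this work.** We prune the subspace deterministically in $\tilde O(s^7n)$ field operations (Theorem 7). This holds for every $s\le m$, at exactly the radius of [14]. The algorithm extends the Misra-Gries algorithm for frequent items [24] from points to affine subspaces, using the uncrossing technique of combinatorial optimization (see [25]).

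**Sharp bounds for list recovery.** In list recovery the input consists of sets $S_1,\dots,S_N\subseteq\mathbb F_q^m$ of size at most $\ell$. We seek all $f$ such that $f[i]\in S_i$ for at least $pN$ values of $i$. Let $L(p,\ell)$ be the largest possible number of such $f$.

For $p=R+\varepsilon$, a construction of Chen and Zhang [7] gives about $\ell^{R/\varepsilon}$ solutions. The best upper bound is about $(\ell/(R+\varepsilon))^{1+R/\varepsilon}$. It was proved by Brakensiek, Chen, Dhar and Zhang [4] using a discrete Brascamp-Lieb inequality. We prove a truncated form of that inequality and deduce, with $R_s$ in place of $R$, that
$$L(R+\varepsilon,\ell)\le\frac{1-R}{\varepsilon}\,\ell^{1+R/\varepsilon}.$$
For $\ell=1$ this is the optimal bound of [7], and for $R+\varepsilon=1$ it is the optimal zero-error bound of [4]. For $\ell\ge2$ we also remove the factor $1/\varepsilon$. This determines the list size up to a factor depending only on $R$ and $\ell$ (Theorem 12). For example, at $R=1/2$ and $\ell=2$ the answer is $\Theta(2^{1/(2\varepsilon)})$, about the square root of the earlier bound.

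Chen and Zhang conjectured an exact formula for the list recovery radius, which is listed as open in [4, 6]. We give a short counterexample.

Finally, both [4] and Goyal and Guruswami [11] ask for an algorithm that matches the combinatorial bounds. The algorithm of [11] is randomized, and its running time carries a factor $\ell^{O((\log\ell)/\varepsilon)}$. Ours is deterministic and has the factor $\ell^{O(1/\varepsilon)}$ (Theorem 16). At any fixed rate, this is polynomial in the worst-case size of the output.

**Organization.** Section 2 gives the list decoder, and Section 3 comments on it. Section 4 contains the bounds for list recovery and the counterexample. Section 5 gives the list recovery algorithm.

## 2 Deterministic list decoding of folded Reed-Solomon codes

We need two known facts about the code. The first supplies the subspace.

**Theorem 2** ([14, Theorem 7 and Section 3]; see also [18]). *Let $1\le s\le m$ and $R_s<1$.*

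*(a) Given $\mathbf y\in(\mathbb F_q^m)^N$, one can find deterministically, in $O(n^2)$ field operations, an affine subspace of dimension less than $s$ that contains every $f$ whose encoding differs from $\mathbf y$ in at most $\frac s{s+1}(1-R_s)N$ columns.*

*(b) Given sets $S_i$ of size at most $\ell$, one can find deterministically, in $\mathrm{poly}(n,\ell)$ field operations, an affine subspace of dimension less than $s$ that contains every $f$ with $f[i]\in S_i$ for more than $\frac{\ell+sR_s}{s+1}N$ values of $i$.*

By [12], in the form stated in [1], part (a) can also be carried out in $\mathrm{poly}(s)\cdot\tilde O(n)$ field operations.

Say that subspaces $V_1,\dots,V_N$ of a finite vector space $V$ form a *$\tau$-design* if
$$\frac1N\sum_{i=1}^N\dim(V_i\cap W)\le\tau\dim W\qquad\text{for every subspace }W\subseteq V. \tag{1}$$

**Lemma 3** (Guruswami and Kopparty [15]). *Let $V$ be a space of polynomials of degree less than $k$, with $\dim V\le s\le m$. Then the subspaces $V_i=\{f\in V:f[i]=0\}$ form a $\tau$-design with $\tau=\frac{k-1}{N(m-s+1)}<R_s$.*

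### 2.1 Overview of the pruning step

Let $f_0+V$ be the subspace from Theorem 2(a). The set $H_i=\{x\in V:(f_0+x)[i]=\mathbf y_i\}$ is either empty or a coset of $V_i$. We must find the points that lie in many of the $H_i$.

Call a nonempty affine subspace a *flat*. The algorithms of [23, 1] intersect the current flat with a randomly chosen $H_i$. Trying every $i$ instead would multiply the number of flats by $N$ at each step. We do try every $i$, but we then compress the resulting flats into a few disjoint ones. Their dimensions will add up to less than that of the current flat, so the recursion stays small.

### 2.2 A Misra-Gries style summary of flats

Two flats *cross* if they meet and neither contains the other. A multiset of flats is *laminar* if no two members cross. Its *total dimension* is the sum of the dimensions of its members, with multiplicity. Write $A\vee B$ for the affine span of $A\cup B$. If $A$ and $B$ meet, then
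$$\dim(A\cap B)+\dim(A\vee B)=\dim A+\dim B,\qquad \mathbf 1_{A\cap B}+\mathbf 1_{A\vee B}\ge\mathbf 1_A+\mathbf 1_B. \tag{2}$$
In this section, an operation is a field operation or an arithmetic operation on a counter.

**Lemma 4.** *Let $s,d\ge1$. Given at most $N$ flats in $\mathbb F_q^d$, one can compute in $O(Nsd^6)$ operations a laminar multiset $\mathcal F$ with the following properties.*

1. *It has at most $s$ distinct flats of each dimension.*
2. *Its total dimension is at most that of the input.*
3. *A point that lies in $a$ of the input flats and outside $e$ of them lies in at least $a-e/s$ members of $\mathcal F$.*

*Proof.* Initially $\mathcal F$ is empty and all input flats are pending. We store $\mathcal F$ as a list of distinct flats with multiplicities. While some flat is pending, take one such flat $A$ and proceed as follows.

- If $A$ crosses some $B\in\mathcal F$, *uncross* them. That is, remove one copy of $B$ from $\mathcal F$, and replace $A$ by the two pending flats $A\cap B$ and $A\vee B$.
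- Otherwise move $A$ into $\mathcal F$. If $\mathcal F$ now has $s+1$ distinct flats of dimension $\dim A$, *discard* one copy of each of them.

The multiset $\mathcal F$ stays laminar. A discard happens only when $A$ has multiplicity one, so property 1 holds after every iteration.

Call a flat *live* if it is pending or in $\mathcal F$. By (2), uncrossing preserves the number of live flats and their total dimension. This gives property 2.

Fix a point $x$. By (2), uncrossing does not decrease the number of live flats containing $x$, and hence does not increase the number missing $x$. Distinct flats of equal dimension in a laminar family are disjoint. So a discard removes at most one flat containing $x$, and when it does, it also removes $s$ flats missing $x$. This can happen at most $e/s$ times, which gives property 3.

For the running time, consider the sum of the squared dimensions of all live and discarded flats. It is at most $Nd^2$. An uncrossing increases it by
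$$2\big(\dim A-\dim(A\cap B)\big)\big(\dim B-\dim(A\cap B)\big)\ge2,$$
so there are at most $Nd^2/2$ uncrossings. Each raises the number of pending flats by one, and every other iteration lowers it by one. Hence there are at most $N+Nd^2$ iterations. Each compares $A$ with $O(sd)$ flats, at a cost of $O(d^3)$ per comparison. □

**Lemma 5.** *Let $\mathcal F$ be a laminar multiset of total dimension $D$, and let $t\ge1$ be an integer. There are pairwise disjoint members of $\mathcal F$, of total dimension at most $D/t$, that cover every point lying in at least $t$ members of $\mathcal F$.*

*Proof.* Define the *depth* of the $j$th copy of a flat to be $j$ plus the number of members that strictly contain it. The members containing a given point form a chain. If there are $c$ of them, their depths are exactly $1,\dots,c$. So for each $j\le t$, the members of depth $j$ are disjoint and cover the required points. Take the one of these $t$ layers with least total dimension. □

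### 2.3 Retrieving the close-by codewords

**Lemma 6.** *Let $V_1,\dots,V_N$ be a $\tau$-design in a space $V$ of dimension at most $s$, and let each $H_i$ be empty or a coset of $V_i$. Let $e\ge0$ be an integer with $e(1+1/s)<(1-\tau)N$. Then all points lying in at least $N-e$ of the $H_i$ can be found deterministically in $O(s^8N)$ operations.*

*Proof.* Call these points *good*. We describe a recursive procedure that takes a flat $A$ and outputs a superset of the good points in $A$. We start it at $A=V$.

If $A$ is a point, output it. Otherwise let $r=\dim A$, and apply Lemma 4 to the nonempty sets $A\cap H_i$. By (1), the resulting multiset has total dimension at most $\tau Nr$. Every good point of $A$ lies in at least
$$t=\lceil N-e-e/s\rceil>\tau N$$
of its members. Lemma 5 therefore covers the good points of $A$ by disjoint flats of total dimension at most $\tau Nr/t<r$. Recurse on each of them.

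The dimensions of these flats add up to at most $r-1$. By induction, a flat of dimension $r$ leads to at most $r$ calls on flats of positive dimension, counting its own. So there are at most $s$ such calls in all.

Each call costs $O(s^7N)$ operations. This includes Lemma 5, for which we compare all pairs among $O(s^2)$ distinct flats and scan $t\le N$ layers. By property 1, each call produces at most $s$ points. We finish by testing these at most $s^2$ candidates against all the $H_i$. □

Together with Theorem 2 and Lemma 3, this gives our first main result.

**Theorem 7.** *Let $1\le s\le m$ and $R_s<1$. There is a deterministic algorithm that, given $\mathbf y\in(\mathbb F_q^m)^N$, outputs exactly those messages of $\mathrm{FRS}_q^{(m)}[n,k]$ whose encodings differ from $\mathbf y$ in at most a fraction*
$$\frac s{s+1}\Big(1-\frac{mR}{m-s+1}\Big)$$
*of the columns. It uses $\mathrm{poly}(s)\cdot\tilde O(n)$ field operations, of which pruning takes $\tilde O(s^7n)$.*

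*In particular, if $m\ge\lceil2/\varepsilon\rceil^2$, the code can be list decoded deterministically from a fraction $1-R-\varepsilon$ of errors in $\mathrm{poly}(1/\varepsilon)\cdot\tilde O(n)$ field operations.*

*Proof.* Find $f_0+V$ by the fast version of Theorem 2(a). Encode $f_0$ and a basis of $V$ by fast multipoint evaluation, and compute the $H_i$ by Gaussian elimination. These two steps cost $\tilde O(s^2n)$.

Put $e=\lfloor\frac s{s+1}(1-R_s)N\rfloor$. Lemma 3 gives a $\tau$-design with $\tau<R_s$, so Lemma 6 applies. It costs $O(s^8N)\le O(s^7n)$.

For the last assertion take $s=\lceil2/\varepsilon\rceil$. Then $R_s\le R+1/s$, and the radius is at least $1-R-2/s$. □

**Comment on the list size.** The output has at most $s$ elements, as shown in [7]. This also follows from Lemma 9 below. So the full code has shorter lists than the Monte Carlo subcode of [14], and neither its construction nor its decoder needs randomness.

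## 3 Some remarks on the method

**Other codes.** Lemma 6 uses only the design condition (1). It applies to any subspace design code once a low-dimensional subspace containing the list is known. Univariate multiplicity codes in large characteristic are an example [18, 15].

**Vanishing gap to capacity.** The exponents in Theorem 7 are absolute constants. Decoding thus takes deterministic polynomial time even when $\varepsilon$ is an inverse power of $n$, subject to the condition on $m$.

**Why list recovery needs more.** With $\ell$ symbols per column, the input to Lemma 4 can have total dimension $\ell\tau Nr$. The argument then needs an agreement fraction above $\ell\tau$. In Section 5 we instead uncross whole unions of parallel flats. To keep these unions small we need a bound on the list size, which we prove first.

## 4 Sharp list size via a truncated entropy inequality

For the rest of the paper, fix a $\tau$-design $V_1,\dots,V_N$ in $V$, and let each $Z_i$ be a union of at most $\ell$ cosets of $V_i$. Let $0<\tau<p\le1$, and put
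$$\eta=p-\tau,\qquad b=p/\eta,\qquad z=\ell^{\,b},$$
$$\Lambda=\{x\in V: x\in Z_i\text{ for at least }pN\text{ values of }i\},\qquad M=|\Lambda|.$$

The argument of [4] uses Shannon entropy, which is built from the function $t\ln t$. We replace this function, beyond the point $z$, by its tangent line:
$$G(t)=\begin{cases}t\ln t,&0\le t\le z,\\ (1+\ln z)\,t-z,&t\ge z.\end{cases}$$
Both $G$ and $t\ln t-G(t)$ are convex, and $G(0)=G(1)=0$. The next proof follows the induction on critical subspaces that is standard for Brascamp-Lieb inequalities [2, 8, 4].

**Lemma 8.** *Let $P\subseteq V$, and let each $T_i\subseteq P$ meet at most $\ell$ cosets of $V_i$. Then*
$$\frac1N\sum_{i=1}^N\big(G(|T_i|)-|T_i|\ln\ell\big)\le\tau\,G(|P|).$$

*Proof.* For $w:V\to\mathbb R_{\ge0}$, let $|w|$ be its total weight and $w|_C$ its restriction to $C$. For a subspace $U$, let $w/U$ be the function on $V/U$ obtained by summing $w$ over cosets. Put
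$$\Phi(w)=G(|w|)-\sum_xG(w(x)).$$
Define $E(w)$ by the same formula with $t\ln t$ in place of $G$. Thus $E(w)$ is $|w|$ times the entropy of the distribution $w/|w|$.

Since $G$ is convex, $\Phi$ is nondecreasing in each value $w(x)$. The same holds for $E-\Phi$. Both vanish at $w=0$, so $0\le\Phi\le E$.

For subspaces $U$ and $W$, with $C$ ranging over the cosets of $W$, we have
$$\Phi(w)=\Phi(w/W)+\sum_C\Phi(w|_C), \tag{3}$$
$$E(w/U)\ge E\big(w/(U+W)\big)+\sum_CE\big(w|_C/(U\cap W)\big). \tag{4}$$
Identity (3) is immediate. For (4), let $Y$ have distribution $w/|w|$, and let $Y_U$ denote its class modulo $U$. Then
$$H(Y_U)=H(Y_{U+W})+H(Y_U\mid Y_{U+W})\ge H(Y_{U+W})+H(Y_U\mid Y_W).$$

We prove the following claim for arbitrary subspaces $V_i\subseteq V$, by induction on $\dim V$. Suppose that reals $y_i\ge0$ satisfy
$$\sum_iy_i\dim(V_i\cap W)\le\dim W\quad\text{for all subspaces }W\subseteq V, \tag{5}$$
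and that $0\le w_i\le w$. Then
$$\sum_iy_i\big(\Phi(w_i)-E(w_i/V_i)\big)\le\Phi(w). \tag{6}$$
The lemma is the case $y_i=1/(\tau N)$, $w=\mathbf 1_P$ and $w_i=\mathbf 1_{T_i}$, since then $E(w_i/V_i)\le|T_i|\ln\ell$.

Terms with $V_i=0$ are nonpositive, so we drop them. This also settles the case $V=0$. The remaining vectors $y$ form a bounded polytope, and (6) is linear in $y$. We may therefore assume that $y$ is a vertex.

Suppose that at most one $y_i$ is nonzero. Taking $W=V_i$ in (5) gives $y_i\le1$, and (6) follows from $0\le\Phi(w_i)\le\Phi(w)$.

Otherwise at least two linearly independent constraints in (5) are tight. One of them belongs to a subspace $W\ne0,V$. The subspaces $V_i\cap W$ satisfy (5) in $W$. The subspaces $(V_i+W)/W$ satisfy (5) in $V/W$, because for $U\supseteq W$ tightness gives
$$\sum_iy_i\dim\frac{(V_i+W)\cap U}{W}=\sum_iy_i\big(\dim(V_i\cap U)-\dim(V_i\cap W)\big)\le\dim U-\dim W.$$
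Apply the induction hypothesis in $V/W$ to $w/W$ and the $w_i/W$. Apply it also in each coset $C$, identified with $W$ by a translation, to $w|_C$ and the $w_i|_C$. Adding these inequalities and using (3) and (4) gives (6). □

**Lemma 9.** *For every $\ell\ge1$, we have $M\le\dfrac{1-\tau}{\eta}\,\ell^{\,b}$.*

*Proof.* Since $\eta\le1-\tau$, we may assume $M\ge z$. Apply Lemma 8 with $P=\Lambda$ and $T_i=\Lambda\cap Z_i$. The average of $|T_i|$ is at least $pM$, and $G$ lies above its tangent at $z$. As $z\ge\ell$, we get
$$pM(1+\ln z-\ln\ell)-z\le\tau\big((1+\ln z)M-z\big).$$
The logarithms cancel because $\eta\ln z=p\ln\ell$. What remains is $\eta M\le(1-\tau)z$. □

### 4.1 Removing the factor $1/\eta$

For $\ell\ge2$ we can do better by applying Lemma 8 repeatedly, to the points that agree on a growing tuple of columns.

**Lemma 10.** *For $\ell\ge2$, we have $M\le C\big(\ell+\log(1/p)\big)\,\ell^{\,b}/p$, where $C$ is an absolute constant.*

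*Proof.* Lemma 9 gives $M\le bz/p$. This suffices unless
$$b\ge8\quad\text{and}\quad 1/p\le\ell^{b/4}. \tag{7}$$
Rounding $p$ up to a multiple of $1/N$ preserves $\Lambda$ and does not increase the claimed bound. So we assume that $pN$ is an integer and that (7) holds. After translating and restricting, we may also assume that $\Lambda$ affinely spans $V$ and that $d=\dim V\ge1$.

*Step 1: two crude bounds.* Choose $d+1$ affinely independent points of $\Lambda$. At most $\dim V_i+\ell$ of them lie in $Z_i$. Averaging over $i$ gives $p(d+1)\le\tau d+\ell$, so
$$d\le\ell/\eta=\ell b/p. \tag{8}$$

Next, a flat $A$ of dimension $r\ge1$ satisfies
$$|\Lambda\cap A|\le r\ell^r/\eta. \tag{9}$$
We prove this by induction on $r$, in the manner of [26]. Let $W$ be the direction of $A$, and let $\theta\le\tau$ be the fraction of $i$ with $V_i\supseteq W$. For every other $i$, the set $A\cap Z_i$ consists of at most $\ell$ flats of dimension $r_i=\dim(V_i\cap W)<r$. Each of them contains at most $\ell^{r-1}(1+r_i/\eta)$ points of $\Lambda$. These $r_i$ add up to at most $(\tau-\theta)rN$. Hence
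$$(p-\theta)\,|\Lambda\cap A|\le\ell^r\big(1+(\tau-\theta)r/\eta\big)\le(p-\theta)\,r\ell^r/\eta.$$

*Step 2: iterating Lemma 8.* For each $x\in\Lambda$, fix a set $I_x$ of exactly $pN$ indices $i$ with $x\in Z_i$. For $\sigma\in[N]^j$, put
$$\Lambda_\sigma=\{x\in\Lambda:\sigma_1,\dots,\sigma_j\in I_x\},\qquad c_\sigma=|\Lambda_\sigma|,\qquad V_\sigma=V_{\sigma_1}\cap\dots\cap V_{\sigma_j}.$$
The set $\Lambda_\sigma$ lies in at most $\ell^j$ cosets of $V_\sigma$. Give each $\sigma\in[N]^j$ weight $(pN)^{-j}$, and write $\langle\cdot\rangle_j$ for the weighted sum over $[N]^j$. Then $\langle c_\sigma\rangle_j=M$, and (1) gives $\langle\dim V_\sigma\rangle_j\le d$.

Apply Lemma 8 with $P=\Lambda_\sigma$ and $T_i=\Lambda_{\sigma i}$, and sum over $\sigma$. Since $\tau/p=1-1/b$, this gives
$$\langle G(c_\sigma)\rangle_{j+1}\le M\ln\ell+(1-1/b)\langle G(c_\sigma)\rangle_j.$$
Let $\Gamma(c)=(1+\ln z)c-G(c)$. For integers $c\ge0$ we have $0\le\Gamma(c)\le\min\{z,(1+\ln z)c\}$. Using $\ln z=b\ln\ell$, the last inequality becomes
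$$\langle\Gamma(c_\sigma)\rangle_{j+1}\ge M/b+(1-1/b)\langle\Gamma(c_\sigma)\rangle_j.$$
For $t=\lceil b/4\rceil$ it follows that
$$\langle\Gamma(c_\sigma)\rangle_t\ge\big(1-(1-1/b)^t\big)M\ge M/5. \tag{10}$$

*Step 3: bounding the left side of (10).* Divide the tuples $\sigma\in[N]^t$ into three classes.

- The tuples with $\dim V_\sigma\ge t$ have total weight at most $d/t\le4\ell/p$. They contribute at most $4\ell z/p$ to (10).
- The tuples with $1\le\dim V_\sigma<t$ have total weight at most $d$. By (9), each has $c_\sigma\le t\ell^{2t-1}/\eta$.
- Group the tuples with $V_\sigma=0$ by their shortest prefix $\rho$ with $V_\rho=0$. If $\rho$ has length $j$, its extensions contribute $(pN)^{-j}c_\rho$ to $\langle c_\sigma\rangle_t$, and $c_\rho\le\ell^j$. Tuples of length $j-1$ with a nonzero subspace have total weight at most $d$, so these prefixes $\rho$ have total weight at most $d/p$. Summing over $j\le t$, this class contributes at most $2d\ell^t/p$ to $\langle c_\sigma\rangle_t$.

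By (7) and (8), the last two classes together contribute to $\langle c_\sigma\rangle_t$ at most
$$d\,\ell^{2t-1}\,\frac{tb+2}{p}\le\frac{b^3\ell^{\,b/2+2}}{p^2}\le b^3\ell^{-b/8}\cdot\frac{\ell z}{p}.$$
Their contribution to (10) is at most $1+b\ln\ell$ times this. For $\ell\ge2$, the product $(1+b\ln\ell)\,b^3\ell^{-b/8}$ is bounded by an absolute constant. Hence $M=O(\ell z/p)$. □

### 4.2 Lower bounds and the Chen-Zhang conjecture

The case $K=1$ of the next lemma is the grid construction of [7]. We add the observation that several grids can be placed on disjoint sets of columns.

**Lemma 11.** *Let $K,D,h$ be positive integers with $KDh\le N$ and $m(D-1)h<k$. Suppose that $\ell\le q$ and $K\ell^{2D}\le q^k$. Then $L(Dh/N,\ell)\ge K\ell^D$.*

*Proof.* Choose $K$ disjoint blocks of columns, each consisting of $D$ parts of $h$ columns. Fix a set $J\subseteq\mathbb F_q$ of size $\ell$.

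For a given block, let $g_j$ be the product of $X-\alpha$ over all evaluation points $\alpha$ that are in the block but not in its $j$th part. Its degree is $m(D-1)h<k$. On the $j$th part, $g_j$ is nonzero and the other $g_{j'}$ vanish. So the grid $\{\sum_j\lambda_jg_j:\lambda_j\in J\}$ has $\ell^D$ elements, and it takes only $\ell$ values in each column of the block.

Translate the $K$ grids one at a time so that they become disjoint. This is possible because fewer than $K\ell^{2D}$ translations are excluded at each step. For each column $i$ of a block, let $S_i$ be the set of values taken there by the translated grid of that block. □

Chen and Zhang [7, Conjecture 3.6] conjectured the following (see also [6, 4]). Let $\ell,a\ge2$ be integers and let $R\le(a-1)/a$. Then for large enough $m$ and $N$, list recovery returns at most $\ell^a-1$ codewords at any fixed radius below
$$\big(1-\ell^{1-a}\big)\Big(1-\frac{aR}{a-1}\Big).$$
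This is false. For $\ell=4$, $a=3$ and $R=1/8$, the conjectured radius is $195/256$. Let $m$ be arbitrary and let $N$ be a large multiple of $8$. Lemma 11 with $K=4$, $D=2$ and $h=N/8-1$ gives $64$ codewords at radius $192/256+2/N$.

We can now state the list size bounds for the code.

**Theorem 12.** *Let $1\le s\le m$, $\ell\ge1$ and $\frac{\ell+sR_s}{s+1}<p\le1$. Put $\eta=p-R_s$. Then $\mathrm{FRS}^{(m)}_q[n,k]$ satisfies*
$$L(p,\ell)\le\frac{1-R_s}{\eta}\,\ell^{\,p/\eta},\qquad\text{and, if }\ell\ge2,\qquad L(p,\ell)\le C\,\frac{\ell+\log(1/p)}{p}\,\ell^{\,p/\eta}.$$
*In particular, let $\ell\ge2$, $0<\varepsilon<1-R$ and $m\ge9\ell/\varepsilon^3$, and let $N$ be large enough in terms of $\ell$, $R$ and $\varepsilon$. Then*
$$\ell^{R/\varepsilon}\le L(R+\varepsilon,\ell)\le C_R\,\ell^{R/\varepsilon+3},$$
*where $C_R$ depends only on $R$.*

*Proof.* By Theorem 2(b), the list lies in a flat of dimension less than $s$. By Lemma 3, we may apply Lemmas 9 and 10 there with $\tau=R_s$. This proves the first two bounds.

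Now take $p=R+\varepsilon$ and $s=\lceil2\ell/\varepsilon\rceil$. Then $m\ge3s/\varepsilon^2$, so $R_s\le R+\varepsilon^2/2$ and the condition on $p$ holds. Also $p/\eta\le(1+\varepsilon)p/\varepsilon\le R/\varepsilon+2$, which gives the upper bound.

For the lower bound, use Lemma 11 with $K=1$, $D=\lceil R/\varepsilon\rceil$ and $h=\lceil pN/D\rceil$. Its conditions hold for large $N$ because $p<1$ and $(1-1/D)p<R$. □

## 5 Deterministic list recovery via uncrossing unions of cosets

We keep the notation of Section 4, and assume that $\tau$ and $p$ are multiples of $1/Q$ for an integer $Q$. In this section, "polynomial" means polynomial in $N$, $Q$, $\dim V$, $\log q$, $\ell^{\,b}$ and the size of the input.

Put $\tau'=\tau+\eta/2$, and define the *cost* of a subspace $W\subseteq V$ by
$$\delta(W)=\tau'\dim W-\frac1N\sum_i\dim(V_i\cap W).$$
It satisfies
$$\delta(W)\ge\tfrac\eta2\dim W,\qquad\delta(W+W')+\delta(W\cap W')\le\delta(W)+\delta(W'). \tag{11}$$
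The first inequality is (1). The second holds because $V_i\cap(W+W')\supseteq(V_i\cap W)+(V_i\cap W')$.

A *bundle* is a pair $(W,Z)$, where $Z$ is an explicitly listed union of cosets of $W$. Its cost is $\delta(W)$, and it *contains* the points of $Z$. We will maintain a bundle that contains $\Lambda$ and repeatedly halve its dimension.

### 5.1 Reducing and merging bundles

We use the algorithm of Ivanyos, Qiao and Subrahmanyam for noncommutative rank [21] (see also [19]). Given linear maps $B_1,B_2,\dots:F\to F'$ over a finite field, it finds in deterministic polynomial time a subspace $U'\subseteq F$ that maximizes $\dim U'-\dim\sum_jB_j(U')$.

**Lemma 13.** *In polynomial time, a bundle can be replaced by one with at most $(2/\eta)\ell^{2b}$ cosets, without raising its cost or losing a point of $\Lambda$.*

*Proof.* Let the bundle be $(W,Z)$. We first find a subspace $W^*\supseteq W$ of least cost. Let $\pi_i:V/W\to V/(V_i+W)$ be the quotient maps, and put $\alpha=2QN(1-\tau')$ and $\beta=2Q$. Both are positive integers. If $U\subseteq V/W$ has preimage $\widetilde U$ in $V$, then
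$$2QN\big(\delta(W)-\delta(\widetilde U)\big)=\alpha\dim U-\beta\sum_i\dim\pi_i(U). \tag{12}$$

Let $F=(V/W)^\alpha$ and $F'=\bigoplus_i(V/(V_i+W))^\beta$. For each summand of $F$ and each summand of $F'$, take the map that applies the appropriate $\pi_i$ from the first to the second and is zero on the other summands. Given $U'\subseteq F$, let $U$ be the sum of its $\alpha$ coordinate projections. The images of $U'$ span $\bigoplus_i\pi_i(U)^\beta$. Moreover $\dim U'\le\alpha\dim U$, with equality for $U'=U^\alpha$. So the algorithm of [21] yields a maximizer of (12), and hence $W^*$.

We have $\delta(U)\ge\delta(W^*)$ for all $U\supseteq W^*$. This says exactly that the subspaces $(V_i+W^*)/W^*$ form a $\tau'$-design in $V/W^*$. By Lemma 9, at most $(2/\eta)\ell^{2b}$ cosets of $W^*$ meet $pN$ or more of the $Z_i$. Test each coset in $Z+W^*$ for this property, and keep those that pass. □

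We call this operation *reduction*. It keeps the uncrossing below small, as discarding did in Lemma 4.

**Lemma 14.** *Suppose we are given bundles of total cost $\Delta$, and an integer $\kappa\ge1$ not exceeding their number, such that every point of $\Lambda$ lies in at least $\kappa$ of them. In polynomial time one can find a single bundle that contains $\Lambda$, has cost at most $\Delta/\kappa$, and has at most $(2/\eta)\ell^{2b}$ cosets.*

*Proof.* Define the join and meet of $(W,Z)$ and $(W',Z')$ to be
$$\big(W+W',\ (Z\cup Z')+W+W'\big)\qquad\text{and}\qquad(W\cap W',\ Z\cap Z').$$
Keep $\kappa$ registers, each initially holding $(\{0\},\emptyset)$. Pass each input bundle through the registers in order. At each register, compute the join and the meet of the stored bundle and the passing bundle, and reduce both. Store the join and pass on the meet. Drop whatever leaves the last register.

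By (11) and Lemma 13, the final registers have total cost at most $\Delta$.

A register never loses a point of $\Lambda$. Suppose that $x\in\Lambda$ lies in the first $j<\kappa$ registers and in the next input bundle. Then $x$ survives the first $j$ meets and enters register $j+1$. So at the end every register contains $\Lambda$. Output the cheapest one. □

### 5.2 Halving the dimension

We intersect the current bundle with the sets $Z_i$ along a small family of tuples of columns. The family comes from the generator of Impagliazzo, Nisan and Wigderson [20].

**Lemma 15.** *Let $t$ be a power of two. One can construct, in time polynomial in its size, a multiset $\Omega\subseteq[N]^t$ of size $N(2/p)^{O(t)}$ with the following property. If $A_1,\dots,A_t\subseteq[N]$ have densities $\alpha_1,\dots,\alpha_t\ge p$, then at least a fraction $\frac12\prod_j\alpha_j$ of $\Omega$ lies in $A_1\times\dots\times A_t$.*

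*Proof.* Let $\Omega_1=[N]$. Given $\Omega_u$, take a regular multigraph on it of degree $\mathrm{poly}(1/\lambda)$ whose nontrivial normalized eigenvalues have absolute value at most $\lambda=p^u/(4t)$. A power of an explicit constant-degree expander will do, and these exist on any number of vertices [10]. Let $\Omega_{2u}$ consist of the concatenations $\sigma\sigma'$ over all directed edges $(\sigma,\sigma')$.

We claim that any product of $u$ sets of densities $\alpha_j\ge p$ contains at least a fraction $(1-\frac1{2t})^{u-1}\prod_j\alpha_j$ of $\Omega_u$. This is clear for $u=1$. If it holds for $u<t$, then the two halves of a product of $2u$ sets contain fractions $\mu,\mu'\ge p^u/2$ of $\Omega_u$. By the expander mixing lemma, the whole product contains at least a fraction
$$\mu\mu'-\lambda\sqrt{\mu\mu'}\ge\Big(1-\frac1{2t}\Big)\mu\mu'$$
of $\Omega_{2u}$. This proves the claim.

Take $\Omega=\Omega_t$. Its size is $N(4t)^{O(\log t)}p^{-O(t)}\le N(2/p)^{O(t)}$. □

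**Theorem 16.** *Let $1\le s\le m$, $\ell\ge1$ and $\frac{\ell+sR_s}{s+1}<p\le1$, and put $\eta=p-R_s$. The code $\mathrm{FRS}_q^{(m)}[n,k]$ can be list recovered deterministically from agreement fraction $p$ in time*
$$\mathrm{poly}(n,\log q)\cdot(2\ell/p)^{O(p/\eta)}.$$
*In particular, if $\ell\ge2$ and $m\ge9\ell/\varepsilon^2$, it can be list recovered deterministically from a fraction $1-R-\varepsilon$ of errors in time $\mathrm{poly}(n,\log q)\cdot\ell^{O(1/\varepsilon)}$.*

*Proof.* Round $p$ up to a multiple of $1/N$. Theorem 2(b) and Lemma 3 reduce the task to finding $\Lambda$, with $\tau=R_s$, $\dim V<s$ and $Q=N(m-s+1)\le n$. Let $t$ be the power of two in $[8b,16b)$, and take $\Omega$ from Lemma 15. Read column indices modulo $N$.

Start with the bundle $(V,V)$. Suppose we have a bundle $(W,Z)$ that contains $\Lambda$ and has at most $(2/\eta)\ell^{2b}$ cosets, with $r=\dim W\ge1$. For shifts $a_1,\dots,a_t$ and $\sigma\in\Omega$, define
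$$W_{\sigma,j}=W\cap\bigcap_{u\le j}V_{\sigma_u+a_u},\qquad Z_{\sigma,j}=Z\cap\bigcap_{u\le j}Z_{\sigma_u+a_u},\qquad D_j=p^{-j}\,\mathbb E_{\sigma\in\Omega}\dim W_{\sigma,j}.$$
Each $(W_{\sigma,j},Z_{\sigma,j})$ is a bundle with at most $(2/\eta)\ell^{2b+t}$ cosets.

Choose the shifts in order. At step $j+1$, try all $N$ values of $a_{j+1}$ and keep one that minimizes $D_{j+1}$. The minimum is at most the average over all shifts, so
$$pD_{j+1}\le\tau'D_j-p^{-j}\,\mathbb E_\sigma\,\delta(W_{\sigma,j}).$$
Since $\tau'\le p$, it follows that $p^{-j}\,\mathbb E_\sigma\,\delta(W_{\sigma,j})\le p(D_j-D_{j+1})$. Summed over $0\le j<t$, the right sides come to at most $pD_0=pr$. We can therefore find $j<t$ with
$$p^{-j}\,\mathbb E_\sigma\,\delta(W_{\sigma,j})\le pr/t\le\eta r/8. \tag{13}$$

Let $x\in\Lambda$. Apply Lemma 15 with $A_u=\{i:x\in Z_{i+a_u}\}$ for $u\le j$, and $A_u=[N]$ for $u>j$. It shows that $x$ lies in at least $\kappa=\lceil p^j|\Omega|/2\rceil$ of the bundles $(W_{\sigma,j},Z_{\sigma,j})$, whatever shifts were chosen.

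By (13), Lemma 14 merges these bundles into one that contains $\Lambda$ and has cost at most $\eta r/4$. By (11), its dimension is at most $r/2$.

After at most $1+\log_2s$ such rounds the dimension is zero, and we test the listed points one by one. The total time is polynomial in $n$, $\log q$, $\ell^{\,b}$ and $|\Omega|$, as claimed.

For the last assertion take $p=R+\varepsilon$ and $s=\lceil2\ell/\varepsilon\rceil$. Then $R_s\le R+\varepsilon/2$, so the condition on $p$ holds and $\eta\ge\varepsilon/2$. Finally, $(2\ell/p)^p\le\ell^{O(1)}$ for $\ell\ge2$. □

**Open questions.** Theorem 12 is tight up to a constant factor for fixed $R$ and $\ell$, but it does not determine that constant. When $b$ and $1/p$ are integers, Lemma 11 gives $\ell^{\,b}/p$ codewords at agreement $p-o(1)$. We do not know whether the upper bound $O(\ell^{\,b}/p)$ holds with an absolute constant for all $\ell\ge2$. Our counterexample has low rate, and it leaves open whether the Chen-Zhang formula is correct at high rates. We also do not know how to make the algorithm of Theorem 16 near-linear in $n$ while keeping it deterministic.

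## References

[1] V. Ashvinkumar, M. Habib, and S. Srivastava. Algorithmic improvements to list decoding of folded Reed-Solomon codes. arXiv:2508.12548.

[2] J. Bennett, A. Carbery, M. Christ, and T. Tao. The Brascamp-Lieb inequalities: finiteness, structure and extremals. *Geom. Funct. Anal.*, 2008.

[3] J. Brakensiek, Y. Chen, M. Cheraghchi, R. Goyal, V. Guruswami, A. Putterman, and Z. Zhang. Explicit subspace evasive sets via subspace designs. arXiv:2611.14909.

[4] J. Brakensiek, Y. Chen, M. Dhar, and Z. Zhang. Combinatorial bounds for list recovery via discrete Brascamp-Lieb inequalities. *STOC*, 2026. arXiv:2510.13775.

[5] J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, and K. Z. Zheng. Algorithmic list decoding of Reed-Solomon codes up to capacity. arXiv:2609.08005.

[6] Y. Chen, M. Cheraghchi, K.-S. Si, and Z. Zhang. Evidence toward a conjecture in list recoverability of folded Reed-Solomon codes. arXiv:2611.30030.

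[7] Y. Chen and Z. Zhang. Explicit folded Reed-Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. *STOC*, 2025.

[8] M. Christ, J. Demmel, N. Knight, T. Scanlon, and K. Yelick. Communication lower bounds and optimal algorithms for programs that reference arrays, Part 1. Preprint, 2013.

[9] Z. Dvir and S. Lovett. Subspace evasive sets. *STOC*, 2012.

[10] O. Goldreich. On constructing expanders for any number of vertices. In *Computational Complexity and Property Testing*, Springer, 2020.

[11] R. Goyal and V. Guruswami. Structure theorems (and fast algorithms) for list recovery of subspace-design codes. arXiv:2512.08017.

[12] R. Goyal, P. Harsha, M. Kumar, and A. Shankar. Fast list decoding of univariate multiplicity and folded Reed-Solomon codes. *FOCS*, 2024. (Extended to list recovery in [13].)

[13] R. Goyal, P. Harsha, M. Kumar, and A. Shankar. Fast list recovery of univariate multiplicity and folded Reed-Solomon codes. ECCC TR25-194.

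[14] V. Guruswami. Linear-algebraic list decoding of folded Reed-Solomon codes. *CCC*, 2011.

[15] V. Guruswami and S. Kopparty. Explicit subspace designs. *Combinatorica*, 2016.

[16] V. Guruswami and A. Rudra. Explicit codes achieving list decoding capacity: error-correction with optimal redundancy. *IEEE Trans. Inform. Theory*, 2008.

[17] V. Guruswami and M. Sudan. Improved decoding of Reed-Solomon and algebraic-geometry codes. *IEEE Trans. Inform. Theory*, 1999.

[18] V. Guruswami and C. Wang. Linear-algebraic list decoding for variants of Reed-Solomon codes. *IEEE Trans. Inform. Theory*, 2013.

[19] M. Hamada and H. Hirai. Computing the nc-rank via discrete convex optimization on CAT(0) spaces. *SIAM J. Appl. Algebra Geom.*, 2021.

[20] R. Impagliazzo, N. Nisan, and A. Wigderson. Pseudorandomness for network algorithms. *STOC*, 1994.

[21] G. Ivanyos, Y. Qiao, and K. V. Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. *Comput. Complexity*, 2018.

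[22] F. G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed-Solomon codes. arXiv:2609.05870.

[23] S. Kopparty, N. Ron-Zewi, S. Saraf, and M. Wootters. Improved list decoding of folded Reed-Solomon and multiplicity codes. *SIAM J. Comput.*, 2023.

[24] J. Misra and D. Gries. Finding repeated elements. *Sci. Comput. Program.*, 1982.

[25] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

[26] S. Srivastava. Improved list size for folded Reed-Solomon codes. *SODA*, 2025.

[27] I. Tamo. Tighter list-size bounds for list-decoding and recovery of folded Reed-Solomon and multiplicity codes. *IEEE Trans. Inform. Theory*, 2024.
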